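\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\defin}{\textbf}

\title[Disjoint cycles containing a specified edge]{A short proof of the structure theorem for disjoint cycles containing a specified edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costalonga, Reid and Wu determined the $3$-connected graphs in which a specified edge belongs to no pair of vertex-disjoint cycles, and deduced which $3$-connected graphs have no prism-minor using a specified edge. We give short proofs of both theorems, assuming only Menger's Theorem. The structure is read off from two induced paths between the ends of the edge, with no analysis of vertex-cuts. The results for edge-disjoint cycles in $3$-connected graphs and for $4$-connected graphs follow in a few lines.
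\end{abstract}
\maketitle

\section{Introduction}

Two questions are commonly asked about disjoint cycles. One is which conditions force them to exist, as in the theorem of Corr\'adi and Hajnal~\cite{CH}. The other, which concerns us here, is what a graph looks like when they do not exist.

Graphs are finite and simple, and \emph{disjoint} means vertex-disjoint. Let $\mathcal K$ be the family of graphs obtained from $K_{3,n}$, $n\ge3$, by adding at most three edges inside one class of size three. The classical answer to the second question was found by Dirac~\cite{Dirac} and by Lov\'asz~\cite{Lovasz}; Brown~\cite{Brown} gave a short proof.

\begin{theorem}\label{dirac}
The $3$-connected graphs in which every two cycles meet are $K_5$, $K_5$ minus an edge, the wheels and the members of $\mathcal K$.
\end{theorem}

Costalonga, Reid and Wu~\cite{CRW} proved rooted versions of this theorem, and our purpose is to prove their results more simply. The \defin{prism} consists of two disjoint triangles and a perfect matching between them. A minor \defin{uses} an edge $e$ if $e$ is neither deleted nor contracted in forming it. The first result is \cite[Theorem 3]{CRW}.

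\begin{theorem}\label{prism}
Let $e=uv$ be an edge of a $3$-connected graph $G$ with at least six vertices. No prism-minor of $G$ uses $e$ if and only if $G$ is a wheel, $G\in\mathcal K$, or $G-\{u,v\}$ is a tree.
\end{theorem}

As in \cite{CRW}, a graph is \defin{$e$-Dirac} if no cycle through $e$ is disjoint from another cycle, and \defin{strongly $e$-Dirac} if no cycle through $e$ is edge-disjoint from another cycle. The stronger property is described by \cite[Theorem 4]{CRW}.

\begin{theorem}\label{strong}
Let $e=uv$ be an edge of a $3$-connected graph $G$. Then $G$ is strongly $e$-Dirac if and only if $G-e$ consists of two internally disjoint paths $u,x_1,\dots,x_n,v$ and $u,y_1,\dots,y_n,v$ and the edges $x_iy_{\pi(i)}$, $1\le i\le n$, where $\pi$ is a product of disjoint transpositions of consecutive integers.
\end{theorem}

For the main theorem we need one construction. Take $t\ge1$ disjoint pairs $L_i=\{x_i,y_i\}$, $1\le i\le t$, called \defin{levels}, and join every two vertices that lie in the same level or in consecutive levels. Add any number of $(x_1,y_1)$-paths with new inner vertices, the \defin{$u$-arcs}, and a vertex $u$ adjacent to $L_1$ and to all vertices of these arcs. In the same way add \defin{$v$-arcs} and a vertex $v$ at $L_t$. Finally add the edge $e=uv$. We call the result a \defin{strip} (Figure~\ref{fig}).

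\begin{figure}[h]
\centering
\begin{tikzpicture}[dot/.style={circle,fill=black,inner sep=1.3pt}]
\foreach \i in {1,...,4}{
 \node[dot,label=above:$x_{\i}$] (x\i) at (1.2*\i-1.2,0.8) {};
 \node[dot,label=below:$y_{\i}$] (y\i) at (1.2*\i-1.2,-0.8) {};
 \draw (x\i)--(y\i);}
\foreach \i/\j in {1/2,2/3,3/4}{\draw (x\i)--(x\j)--(y\i)--(y\j)--(x\i);}
\node[dot,label=left:$u$] (u) at (-3.2,0) {};
\node[dot,label=right:$v$] (v) at (6.8,0) {};
\node[dot] (a1) at (-0.6,0.3) {};
\node[dot] (a2) at (-0.6,-0.3) {};
\node[dot] (b1) at (-1.6,0) {};
\node[dot] (c1) at (4.4,0.4) {};
\node[dot] (c2) at (4.7,0) {};
\node[dot] (c3) at (4.4,-0.4) {};
\draw[thick] (x1)--(a1)--(a2)--(y1)--(b1)--(x1);
\draw[thick] (x4)--(c1)--(c2)--(c3)--(y4);
\foreach \z in {x1,y1,a1,a2,b1}{\draw[gray] (u)--(\z);}
\foreach \z in {x4,y4,c1,c2,c3}{\draw[gray] (v)--(\z);}
\draw (u)--(-3.2,-1.6)--node[below]{$e$}(6.8,-1.6)--(v);
\end{tikzpicture}
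\caption{A strip with four levels, two $u$-arcs and one $v$-arc.}\label{fig}
\end{figure}

\begin{theorem}\label{main}
Let $e=uv$ be an edge of a $3$-connected graph $G$ with at least six vertices. Then $G$ is $e$-Dirac if and only if it is of one of the following \defin{types}:
\begin{enumerate}
\item[(a)] $G-\{u,v\}$ is a cycle, and $u$ and $v$ have degree at least four;
\item[(b)] $G-\{u,v\}$ is a tree;
\item[(c)] $G$ is a minor of a strip, using its edge $e$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 6]{CRW} in other words. There, (a) is described by doubling spokes and splitting the hub of a wheel, whose rim is $G-\{u,v\}$, and (b) is described through a cut vertex of the tree. Type (c) is given by three pictures \cite[Figures 2--4]{CRW}, which differ only in how the arcs are drawn. They show levels with no edge inside a level, in which consecutive levels are joined alternately by a perfect matching and by all four edges, beginning and ending with a matching; $u$ and $v$ are joined to the inner vertices of their arcs. Such a graph is a subgraph of a strip. Conversely, take one with $4t$ levels. Contracting its matchings leaves $2t$ levels, with consecutive ones completely joined. Contracting next a perfect matching between levels $2i-1$ and $2i$, for every $i$, gives the $t$ levels of a strip. Contracting the first and last edges of an arc joins $u$ or $v$ to its ends. So both definitions of type (c) give the same graphs.

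We also prove the detailed form of the theorem, \cite[Theorem 25]{CRW}, which appears below as Theorem~\ref{detailed}, and the following consequence, \cite[Corollary 7]{CRW}.

\begin{corollary}\label{four}
If $G$ is $4$-connected and $e$-Dirac, where $e=uv$, then $G-\{u,v\}$ is a cycle, each vertex of which is adjacent to both $u$ and $v$.
\end{corollary}

The proof in \cite{CRW}, the only earlier one we know, runs through sixteen lemmas. It bounds the size of a smallest vertex-cut containing $u$ and $v$, divides the $4$-vertex-cuts into three kinds, and treats each kind separately. For one kind it describes each side of the cut by two \emph{ropes} joined by \emph{steps}. We borrow this idea, and the obstructions in Lemma~\ref{order}(i) and (ii) are those of \cite[Lemma 21]{CRW}. Lemma~\ref{tree} is essentially \cite[Lemma 18]{CRW}. What is new is to run two induced ropes all the way from $u$ to $v$ before looking at any cut. Deleting either rope leaves a forest, and this forces the rest of $G-\{u,v\}$ to consist of steps. Two steps give a cycle. With three or more, the sorted lists of their ends are the levels of a strip.

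Section~\ref{sec-lemmas} constructs the ropes and steps, and Section~\ref{sec-strips} proves Theorem~\ref{main} and Corollary~\ref{four}. The remaining three sections are independent of one another and derive Theorems~\ref{detailed}, \ref{strong} and \ref{prism}. We use neither Theorem~\ref{dirac} nor any result of \cite{CRW}. We do use Menger's Theorem \cite{Diestel}: in a $c$-connected graph, any two vertices are joined by $c$ internally disjoint paths, and any two sets of at least $c$ vertices are joined by $c$ disjoint paths.

\section{Lemmas}\label{sec-lemmas}

From now on $G$ is a $3$-connected graph, $e=uv$ is an edge of $G$, and $H:=G-\{u,v\}$. A \defin{route} is a $(u,v)$-path other than the edge $e$. The definition of an $e$-Dirac graph says exactly that
\[\text{\emph{every route meets every cycle that avoids $u$ and $v$.}}\]

\begin{lemma}\label{tree}
If $G$ is $e$-Dirac, then $H$ is a tree or is $2$-connected.
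\end{lemma}
\begin{proof}
The graph $H$ is connected. Suppose that it has a cycle $C$ and a cut vertex $w$. Some component $K$ of $H-w$ misses $C$. Neither $\{u,w\}$ nor $\{v,w\}$ is a cut of $G$, so both $u$ and $v$ have neighbors in $K$. A route through $K$ misses $C$, a contradiction.
\end{proof}

By Menger's Theorem there are two internally disjoint routes. Fix such a pair $P,Q$ of least total length, and call them the \defin{ropes}. They are induced paths of $G-e$. We order each rope from $u$ to $v$, write $P^\circ$ and $Q^\circ$ for their interiors, and write $aPb$ for the subpath of $P$ between $a$ and $b$.

For the rest of this section, suppose that $G$ is $e$-Dirac and $H$ is $2$-connected.

\begin{lemma}\label{steps}
The graph $H$ is the union of $P^\circ$, $Q^\circ$ and $k\ge2$ internally disjoint paths from $P^\circ$ to $Q^\circ$ with no inner vertex on a rope, called \defin{steps}. Every inner vertex of a rope is an end of a step, and every inner vertex of a step is adjacent to $u$ or $v$.
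\end{lemma}
\begin{proof}
Let $K$ be a component of $H-V(P^\circ\cup Q^\circ)$. The route $Q$ meets every cycle of $H$, so $H-V(Q^\circ)$ is a forest. Hence $K$ is a tree and at most one edge joins it to $P^\circ$. Likewise at most one edge joins it to $Q^\circ$. Adding these edges to $K$ gives a tree in which every vertex of $K$ has degree at least two, since $H$ is $2$-connected. This tree therefore has just two leaves, one on each rope, and is a path with interior $K$.

Take as steps these paths and the edges between $P^\circ$ and $Q^\circ$. As the ropes are induced, this accounts for all of $H$. There are at least two steps because $H$ has a cycle. The last assertion holds because $G$ has minimum degree at least three.
\end{proof}

Let $p(R)\in V(P)$ and $q(R)\in V(Q)$ be the ends of a step $R$. Two steps \defin{cross} if they can be named $R,R'$ so that $p(R)<p(R')$ and $q(R)>q(R')$. List the ends of the $k$ steps on each rope in order, with repetitions:
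\[p_1\le p_2\le\dots\le p_k,\qquad q_1\le q_2\le\dots\le q_k.\]
These lists run through all the vertices of $P^\circ$ and $Q^\circ$. A \defin{$u$-step} is a step with an inner vertex adjacent to $u$; \defin{$v$-steps} are defined likewise. Apart from inner vertices of steps, the neighbors of $u$ in $H$ are $p_1$ and $q_1$, and those of $v$ are $p_k$ and $q_k$.

\begin{lemma}\label{order}
The steps have the following properties.
\begin{enumerate}
\item[(i)] They can be labelled $R_1,\dots,R_k$ so that $R_i$ joins $p_i$ to $q_{\pi(i)}$, where $\pi$ is a product of disjoint transpositions of consecutive integers. No step crosses two others.
\item[(ii)] A $u$-step $R$ has $p(R)\le p_2$ and $q(R)\le q_2$. A $v$-step $R$ has $p(R)\ge p_{k-1}$ and $q(R)\ge q_{k-1}$.
\item[(iii)] If some step is both a $u$-step and a $v$-step, then $k=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any two steps, with the segments of the ropes between their ends, form a cycle of $H$. Every route must meet this cycle.

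(i) Label the steps in the order of their ends on $P$, breaking ties by their ends on $Q$ and then arbitrarily. Now sort them by their ends on $Q$, breaking ties by their labels, and let $\pi(i)$ be the new position of $R_i$. For $i<j$, we have $\pi(i)>\pi(j)$ exactly when $R_i$ and $R_j$ cross. If $\pi(i)\ge i+2$, there are two indices $j>i$ with $\pi(j)<\pi(i)$. These two steps end after $p(R_i)$ on $P$ and before $q(R_i)$ on $Q$, so their cycle misses the route that follows $P$, then $R_i$, then $Q$. Symmetrically, $\pi(i)\le i-2$ is impossible. A permutation that moves nothing by more than one is a product of disjoint transpositions of consecutive integers, and these transpositions are its only inversions. This proves (i).

(ii) If $p(R)>p_2$, two steps end on $P$ before $p(R)$. Their cycle misses the route that goes from $u$ to an inner vertex of $R$, along $R$ to $p(R)$, and along $P$ to $v$. The other three inequalities are symmetric.

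(iii) A route through the interior of that step would miss the cycle of any two other steps.
\end{proof}

\section{Strips}\label{sec-strips}

\begin{lemma}\label{stripdirac}
Every minor of a strip that uses $e$ is $e$-Dirac.
\end{lemma}
\begin{proof}
Disjoint cycles in a minor lift to disjoint cycles in the original graph, so it suffices to treat the strip itself. Every route meets every level. We show that every cycle $C$ avoiding $u$ and $v$ contains both vertices of some level. If $C$ has an inner vertex of an arc, it contains the whole arc, and hence $L_1$ or $L_t$. Otherwise let $L_i$ be the first level that $C$ meets. If $C$ has only one vertex in $L_i$, then the two neighbors of this vertex on $C$ form $L_{i+1}$.
\end{proof}

A \defin{splitting pair} is a set $S$ of two vertices of $H$ that meets every route. For example, if $u$ has degree three, then $N_G(u)-\{v\}$ is one. Each component of $H-S$ contains a neighbor of $u$ or of $v$, because $G$ is $3$-connected, but it cannot contain neighbors of both. We call it a \defin{$u$-component} or a \defin{$v$-component} accordingly.

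\begin{lemma}\label{key}
Suppose that $G$ is $e$-Dirac and $H$ is $2$-connected. If $G$ has no splitting pair, then $H$ is a cycle. If $G$ has a splitting pair, then $G$ is of type \textup{(c)}.
\end{lemma}
\begin{proof}
If $k=2$, then $H$ is the cycle formed by the two steps. Given a splitting pair $\{x,y\}$, each of the two $(x,y)$-paths of $H$ is an edge or has a $u$-component or $v$-component as its interior. So $G$ is a subgraph of a strip with the single level $\{x,y\}$.

Now let $k\ge3$. We show that $G$ is of type (c) and that $\{p_2,q_2\}$ is a splitting pair. Call a step \emph{left} if it is a $u$-step or has an end before $p_2$ or before $q_2$. Call it \emph{right} if it is a $v$-step or has an end after $p_{k-1}$ or after $q_{k-1}$. By Lemma~\ref{order}(i) and (ii), a left step has $p(R)\le p_2$ and $q(R)\le q_2$, and a right step has $p(R)\ge p_{k-1}$ and $q(R)\ge q_{k-1}$. A step of both kinds would have ends $p_2=p_{k-1}$ and $q_2=q_{k-1}$. It would then be both a $u$-step and a $v$-step, contrary to Lemma~\ref{order}(iii).

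Prolong each left step along the ropes to a $(p_2,q_2)$-path. At most one step ends before $p_2$ and at most one before $q_2$. So these paths are internally disjoint, and they cover the parts of $P^\circ$ and $Q^\circ$ before $p_2$ and $q_2$. They will be the $u$-arcs. Every neighbor of $u$ in $H$ lies on one of them or in $\{p_2,q_2\}$. In the same way the right steps give the $v$-arcs, between $p_{k-1}$ and $q_{k-1}$.

Every remaining step is a single edge, and by Lemma~\ref{order}(i) it has the form $p_iq_j$ with $|i-j|\le1$. As it is neither left nor right, we may replace an index $1$ by $2$, and an index $k$ by $k-1$, without changing its ends. Thus we may take $2\le i,j\le k-1$.

Form the strip with these arcs and with levels $\{x_i,y_i\}$, $2\le i\le k-1$. Contract $x_ix_{i+1}$ whenever $p_i=p_{i+1}$, and $y_iy_{i+1}$ whenever $q_i=q_{i+1}$. With $x_i$ renamed $p_i$ and $y_i$ renamed $q_i$, the result contains $G$ as a spanning subgraph. So $G$ is of type (c), and the image $\{p_2,q_2\}$ of the first level meets every route.
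\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In type (a), the only cycle of $H$ is $H$ itself, and every route meets it. In type (b), $H$ has no cycle. Type (c) is covered by Lemma~\ref{stripdirac}. Conversely, let $G$ be $e$-Dirac and of neither type (b) nor type (c). By Lemmas~\ref{tree} and \ref{key}, $H$ is a cycle and there is no splitting pair. In particular neither $u$ nor $v$ has degree three, so $G$ is of type (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{four}]
Here $H$ is $2$-connected, and there is no splitting pair because there are three internally disjoint routes. By Lemma~\ref{key}, $H$ is a cycle. Its vertices have degree at least four in $G$, so they are adjacent to both $u$ and $v$.
\end{proof}

\section{Rope bridges}\label{sec-bridges}

The detailed theorem of \cite{CRW} uses the following notion. A graph with distinct vertices $w,x,y$ is a \defin{$(w,x,y)$-rope bridge} if all its other vertices have degree at least three and it is the union of
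\begin{itemize}
\item two ropes, from $w$ to $x$ and from $w$ to $y$, that meet only in $w$,
\item internally disjoint steps between the ropes, avoiding $w$, and
\item some edges at $w$,
\end{itemize}
subject to two conditions. First, no step crosses two others. Second, if two steps end on a rope strictly between $w$ and a vertex $z$ of that rope, then $z$ is not adjacent to $w$ and every step ending at $z$ is a single edge.

\begin{theorem}\label{detailed}
Let $G$ be $e$-Dirac with at least six vertices, and let $s$ be the least size of a set $S$ such that $S\cup\{u,v\}$ contains a vertex-cut of $G$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $s=2$, $G$ is of type \textup{(a)}, and $G$ has no splitting pair.
\item[(b)] $s=1$ and $G$ is of type \textup{(b)}.
\item[(c)] $s=2$, $G$ is of type \textup{(c)}, and $G$ has a splitting pair. Moreover, for every splitting pair $S=\{x,y\}$ and each $w\in\{u,v\}$, one of the following holds:
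\begin{enumerate}
\item[(c1)] the neighbors of $w$ in $H$ are exactly $x$ and $y$;
\item[(c2)] there is exactly one $w$-component $J$, and $V(J)\cup\{w,x,y\}$ induces a $(w,x,y)$-rope bridge;
\item[(c3)] there are at least two $w$-components; each of them, with its edges to $S$, forms an $(x,y)$-path, and all its vertices are adjacent to $w$.
\end{enumerate}
\end{enumerate}
\end{theorem}

To compare this with \cite[Theorem 25]{CRW}, note that we may take $S=N_G(w)-\{u,v\}$ if some $w\in\{u,v\}$ has degree three. Otherwise both kinds of component occur, and $S$ is a splitting pair exactly when $S\cup\{u,v\}$ is what is there called a \emph{two-sided} cut. The pieces in (c3) are there called fans, or wheels when $xy$ is an edge. The edges $wx$ and $wy$ need not be present, as $K_{3,3}$ shows.

\begin{proof}
If $H$ is a tree, it has a cut vertex and (b) holds. Otherwise $H$ is $2$-connected, so $s\ge2$. If there is no splitting pair, then $H$ is a cycle of length at least four by Lemma~\ref{key}, and (a) holds. So let $S=\{x,y\}$ be a splitting pair. By Lemma~\ref{key}, $G$ is of type (c). One of $S\cup\{u,v\}$, $N_G(u)$ and $N_G(v)$ is a cut contained in $S\cup\{u,v\}$, so $s=2$. Each rope meets $S$; say $x\in V(P)$ and $y\in V(Q)$. The inner vertices of $uPx$ and $uQy$ lie in $u$-components, and those of $xPv$ and $yQv$ lie in $v$-components. By symmetry let $w=u$. If there is no $u$-component, then (c1) holds.

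Suppose that $J$ is the only $u$-component, and let $B$ be the graph in (c2). For each step $R$ other than the edge $xy$, the path $R-S$ lies in a single component of $H-S$. Hence $B$ consists of $uPx$, $uQy$, the steps contained in $B$, and edges at $u$. The vertices of $J$ have the same degree in $B$ as in $G$, and no step crosses two others. If two steps end on $P$ before $z$, then $z>p_2$. So $z$ is not adjacent to $u$, and by Lemma~\ref{order}(ii) no $u$-step ends at $z$. Every step of $B$ that is not a $u$-step is a single edge. The same applies to $Q$, and (c2) follows.

Finally, let $J$ and $J'$ be distinct $u$-components. By $3$-connectivity, $u$, $x$ and $y$ all have neighbors in $J'$. A route through $J'$ and then along $xPv$ shows that $V(J)\cup\{y\}$ induces a forest. Symmetrically, so does $V(J)\cup\{x\}$. As in the proof of Lemma~\ref{steps}, $J$ and its edges to $S$ form an $(x,y)$-path. The vertices of $J$ have degree two in $H$, so they are adjacent to $u$, and (c3) holds.
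\end{proof}

\section{Strongly $e$-Dirac graphs}\label{sec-strong}

\begin{proof}[Proof of Theorem~\ref{strong}]
A graph of the stated form is a subgraph of a strip, so it is $e$-Dirac. It is also cubic, so edge-disjoint cycles in it are disjoint.

Conversely, let $G$ be strongly $e$-Dirac. Then every cycle of $G-e$ shares an edge with each rope. A component of $G-V(P\cup Q)$ would have three neighbors on the ropes, two of them on the same rope, and this would give a cycle sharing no edge with the other rope. So the ropes cover $V(G)$. Two edges from a vertex of $P^\circ$ to $Q^\circ$ would lie on a cycle sharing no edge with $P$, and symmetrically for $Q$. Hence the edges between $P^\circ$ and $Q^\circ$ form a matching, which is perfect because $G$ has minimum degree at least three. If it has one edge, we are done. Otherwise $H$ has a cycle, and Lemmas~\ref{tree} and \ref{order}(i) give the result.
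\end{proof}

\section{Prism-minors}\label{sec-prism}

The first claim below is the easy half of \cite[Lemma 33]{CRW}. It is used, as in \cite[Lemma 34]{CRW}, to restrict the steps.

\begin{proof}[Proof of Theorem~\ref{prism}]
In a wheel any two cycles meet. The same is true in a member of $\mathcal K$, where each cycle contains two vertices of the distinguished class of size three. So these graphs have no prism-minor. Deleting two adjacent vertices from the prism always leaves a cycle, so no prism-minor uses $e$ when $H$ is a tree.

Conversely, suppose that no prism-minor uses $e$ and that $H$ is not a tree. Two disjoint cycles joined by three disjoint paths form a subdivision of the prism, and no such subgraph can contain $e$. By Menger's Theorem, $G$ is therefore $e$-Dirac. So $H$ is $2$-connected and Section~\ref{sec-lemmas} applies.

\begin{claim}\label{c1}
There are no disjoint cycles $C$ and $D$ with $u\in V(C)$ and $v\in V(D)$.
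\end{claim}
Otherwise $H$ has two disjoint paths from $C-u$ to $D-v$, and $e$ is a third path between $C$ and $D$.

\begin{claim}\label{c2}
Every $u$-step joins $p_k$ to $q_k$, and every $v$-step joins $p_1$ to $q_1$.
\end{claim}
Let $z$ be an inner vertex of a step $R$, adjacent to $u$. Consider the cycle that leaves $u$ along $P$, follows $R$ to $z$ and returns to $u$. If a step $R'$ had $p(R')>p(R)$, this cycle would miss the cycle $R'\cup p(R')Pv\cup q(R')Qv$, contrary to Claim~\ref{c1}. So $p(R)=p_k$, and the rest is symmetric.

\begin{claim}\label{c3}
There cannot be both a $u$-step and a $v$-step.
\end{claim}
Suppose that there are. If only one vertex lies off the ropes, then its step is of both kinds, and Claim~\ref{c2} gives $p_1=p_k$ and $q_1=q_k$. Then $G$ has only five vertices. So at least two vertices lie off the ropes, and we can choose two distinct ones, $z$ adjacent to $u$ and $z'$ adjacent to $v$. If they lie on the same step, we may assume that $z$ is the nearer to $P$. The cycle from $u$ to $z$, along its step to $P$, and along $P$ back to $u$ misses the cycle from $v$ to $z'$, along its step to $Q$, and along $Q$ back to $v$. This contradicts Claim~\ref{c1}.

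\smallskip
\emph{Case 1: some step has an inner vertex.}
By symmetry we may assume that it is a $u$-step. Put $x:=p_k$ and $y:=q_k$. By Claim~\ref{c3}, $N_G(v)=\{u,x,y\}$. By Claim~\ref{c2} and Lemma~\ref{order}(ii), $p_2=x$ and $q_2=y$. Prolonging the steps along the ropes therefore expresses $H$ as a union of $k\ge2$ internally disjoint $(x,y)$-paths. Their inner vertices have degree two in $H$, so they are adjacent to $u$. Two adjacent inner vertices of one path would form a triangle with $u$, disjoint from the cycle formed by $v$ and another path. So, by Claim~\ref{c1}, each path has at most one inner vertex. Every vertex outside $\{u,x,y\}$ now has this set as its neighborhood, and $G\in\mathcal K$.

\smallskip
\emph{Case 2: every step is an edge.}
If some rope has only one inner vertex, then $G$ is a wheel with that vertex as its hub. Otherwise the steps form a bipartite graph with no isolated vertex and at least two vertices on each side, so two steps are disjoint. Any two disjoint steps cross, since otherwise the earlier one closes a cycle through $u$ and the later one a disjoint cycle through $v$. So there are steps $ab'$ and $a'b$ with $a<a'$ on $P$ and $b<b'$ on $Q$. Any further step crosses neither of them, by Lemma~\ref{order}(i). It therefore meets both, and is $ab$ or $a'b'$. These two edges are disjoint and do not cross, so at most one of them is present. Hence $V(H)=\{a,a',b,b'\}$, and $G$ is the complete bipartite graph with classes $\{u,a',b'\}$ and $\{v,a,b\}$ with at most one edge added. Thus $G\in\mathcal K$.
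\end{proof}

\end{document}
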